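\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of convergence to the threshold periodic solutions\\ of delay equations with mixed feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman and Stavroulakis proved the following for the equation $x'(t)=p(t)x(t-\sigma(t))$ with $|p|\equiv1$, $0\le\sigma\le\tau$ and $\tau\in(1/e,2)$. If the semicycles of a solution are eventually no longer than the critical length $\Lambda(\tau)$, then its absolute value differs by $o(1)$ from a shifted multiple of a special periodic solution. We give a short, self-contained proof for the whole range of $\tau$. One inequality for the total variation over a semicycle controls the height, the shape and the length of the semicycle, as well as the gap before it. The proof also gives an error bound that is linear in the excess of the amplitude over its limit.
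\end{abstract}

\section{Introduction}

The subject of this note is the scalar delay equation
\begin{equation}\label{eq}
x'(t)=p(t)x(t-\sigma(t)),\qquad t\ge t_0,
\end{equation}
with measurable $p$ and $\sigma$ such that $|p(t)|\le1$ and $0\le\sigma(t)\le\tau$. Solutions are locally absolutely continuous and satisfy \eqref{eq} almost everywhere. The coefficient may change sign, a situation known as \emph{mixed feedback}. By a \emph{semicycle} of $x$ we mean an interval $(w,z)$ free of zeros, with $x(w)=x(z)=0$. Its \emph{height} is $\max_{[w,z]}|x|$.

\begin{definition}
A function $x$ is \emph{$\alpha$-oscillating} if, for some $T$, every interval in $[T,\infty)$ that contains no zero of $x$ has length at most $\alpha$.
\end{definition}

For a coefficient of fixed sign, a bound on the delay is enough to keep oscillatory solutions bounded. The sharp bound is $3/2$ for $p\le0$ (Myshkis \cite{My}) and $11/4+\ln2$ for $p\ge0$ (Lillo \cite{Li}, following Soboleva and Buchanan; see \cite{BS} for the history). Under mixed feedback the threshold is instead a semicycle length $\Lambda(\tau)$. It was found by Stavroulakis and Braverman for $\tau\ge1$ in \cite{SB}, and for $1/e<\tau<1$ in \cite{BS}. We recall their construction, with $\tau\in(1/e,2)$ fixed from now on.

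Let $x_\tau$ solve $y'(t)=-y(t-\tau)$ for $t\ge0$, with $x_\tau=1$ on $(-\infty,0]$. For $\tau>1/e$, every solution of this autonomous equation has arbitrarily large zeros \cite{GL,My}. Thus $x_\tau$ has a first zero $\varrho>0$, and it decreases strictly on $[0,\varrho]$. We reverse time and put
\[
D(s):=x_\tau(\varrho-s)\quad(s\ge0),\qquad D(s):=0\quad(s\le0).
\]
Then $D$ is continuous and nondecreasing, $D=1$ on $[\varrho,\infty)$, and
\begin{equation}\label{D}
0<D(s)<1,\qquad D'(s)=D(s+\tau),\qquad 0<s<\varrho .
\end{equation}
Next, let $\psi\in C^1[0,\infty)$ be the solution of
\begin{equation}\label{psi}
\psi'(s)=\max\{D(\tau-s),\psi(s)\},\qquad\psi(0)=0 .
\end{equation}
Since $\psi'(0)>0$ and $\psi'\ge\psi$, we have $\psi'>0$, and $\psi(a)=1$ for exactly one $a>0$. The critical length is $\Lambda=\Lambda(\tau):=a+\varrho$, and the threshold solution $\varpi=\varpi_\tau$ is the $\Lambda$-periodic function with
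\begin{equation}\label{varpi}
\varpi(s)=\begin{cases}\psi(s),&0\le s\le a,\\ D(\Lambda-s),&a\le s\le\Lambda.\end{cases}
\end{equation}
It rises from $0$ to $1$ and then falls back to $0$. By \eqref{D} and \eqref{psi}, there is $c=c(\tau)>0$ such that
\begin{equation}\label{slope}
c\le|\varpi'|\le1\quad\text{on }(0,a)\cup(a,\Lambda).
\end{equation}
In particular, $a\ge1$, $\varrho\ge1$, and $D'\ge c$ on $(0,\varrho)$.

\begin{proposition}[\cite{BS,SB}]\label{bounded}
If $|p|\equiv1$, every $\Lambda(\tau)$-oscillating solution of \eqref{eq} is bounded.
\end{proposition}

The main theorem of \cite{BS} describes the asymptotics of these solutions, and our purpose is to prove it more simply. We state it and compare the two proofs in Section~2. We then bound a solution on either side of a zero (Section~3), estimate its variation over a semicycle (Section~4), and deduce the theorem (Section~5). Section~6 comments on the scope of the argument. Proposition~\ref{bounded} is reproved along the way. Apart from the existence of $\varrho$, which is needed to state the theorem, the only outside result used is Gronwall's inequality.

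\section{Rates of convergence}

For $p\equiv-1$ and the critical delay $3/2$, Lillo \cite{Li} showed that oscillatory solutions approach a multiple of a periodic solution one semicycle at a time. The phase may nevertheless drift without bound \cite[Example~1]{BS}. At the mixed feedback threshold, the phase converges too.

\begin{mainresult}[{\cite[Theorem 5.4]{BS}}]
Let $\tau\in(1/e,2)$ and $|p|\equiv1$. For every $\Lambda(\tau)$-oscillating solution $x$ of \eqref{eq} there is $\eta\in[0,\Lambda(\tau))$ such that
\begin{equation}\label{main}
|x(t)|=M\varpi_\tau(t+\eta)+o(1)\quad\text{as }t\to\infty,\qquad M:=\limsup_{t\to\infty}|x(t)|.
\end{equation}
\end{mainresult}

Theorem~\ref{thm} below proves this, with an error bound, using only the following consequence of \eqref{eq}:
\begin{equation}\label{ineq}
|x'(t)|\le\max_{[t-\tau,t]}|x|\qquad\text{for almost all large }t.
\end{equation}

The only earlier proof we know is that of \cite{BS}, and we keep its outline. The solution is compared with $D$ and $\psi$. The losses of amplitude are summable, and they dominate the errors of phase. A gap between semicycles causes a loss because the ascent draws on the preceding descent. The statements of Lemmas~\ref{descent} and~\ref{ascent} and of Corollary~\ref{envelope} are also essentially in \cite{BS}.

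The hardest part of that proof is to show that a semicycle with relative loss $\delta$ is preceded by an almost extremal descent. This is done by propagating an estimate backwards, one delay at a time. Each step costs a square root, and the final error is $O(\delta^{\kappa})$ with $\kappa=2^{-1-\lfloor\varrho/\tau\rfloor}$ \cite[Lemmas 3.3(III) and 5.2]{BS}. The ranges $\tau<1$ and $\tau\ge1$ require separate estimates, and boundedness in the second range is quoted from \cite{SB}.

Here no backward propagation is needed, and the two ranges are treated together. We sort the semicycles by comparing their lengths with a number $\ell\in(\tau,2)$. Short semicycles are too low to sustain an extremal ascent, because $\ell<2$. The height of a late long semicycle bounds the whole future, because $\ell>\tau$. All the remaining estimates come from the pointwise bound $|x'(w+s)|\le K|\varpi'(s)|$ on a semicycle $(w,z)$, where $K$ bounds the recent past.

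\section{Auxiliary results}

In Sections 3--5, $x$ is a locally absolutely continuous, $\Lambda$-oscillating function on a half-line, and it satisfies \eqref{ineq}. Choose $T$ so that \eqref{ineq} and the bound on intervals without zeros both hold on $[T,\infty)$. We consider only zeros and semicycles in $[T+\varrho,\infty)$. For a zero $z$, put
\[
N(z):=\max_{[z-\varrho-\tau,\,z]}|x| .
\]

The first comparison is proved by the familiar device of sliding a barrier, which replaces the monotone iteration of \cite{BS}.

\begin{lemma}\label{descent}
If $x(z)=0$ and $K\ge N(z)$, then
\[
|x(z-s)|\le KD(s),\qquad 0\le s\le\varrho+\tau .
\]
\end{lemma}

\begin{proof}
For $s\ge0$ let $E(s):=\int_0^sD(r+\tau)\,dr$. Then $0<E'\le1$, and $D=\min\{E,1\}$ on $[0,\infty)$ by \eqref{D}. Let $h\ge0$ be the least number such that
\begin{equation}\label{slide}
|x(z-s)|\le KD(s+h),\qquad0\le s\le\varrho+\tau .
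\end{equation}
It exists because $D$ is continuous and $h=\varrho$ is admissible. Put $h':=h-E(h)\in[0,h]$. For $0\le s\le\varrho$, inequalities \eqref{ineq}, \eqref{slide} and $E'\le1$ give
\[
|x(z-s)|\le K\int_0^sD(r+\tau+h)\,dr=K\bigl(E(s+h)-E(h)\bigr)\le KE(s+h').
\]
Since also $|x(z-s)|\le K$ for $0\le s\le\varrho+\tau$, and $D=1$ on $[\varrho,\infty)$, inequality \eqref{slide} holds with $h'$ in place of $h$. By minimality $E(h)=0$, so $h=0$.
\end{proof}

\begin{lemma}\label{ascent}
If $x(w)=0$ and $K\ge N(w)$, then $|x(w+s)|\le K\psi(s)$ for all $s\ge0$, and $|x'(w+s)|\le K\psi'(s)$ for almost all $s\ge0$.
\end{lemma}

\begin{proof}
The function $v(s):=\int_0^s|x'(w+r)|\,dr$ bounds $|x|$ on $[w,w+s]$. By \eqref{ineq}, Lemma~\ref{descent} and \eqref{psi}, almost everywhere
\[
v'(s)\le\max\{KD(\tau-s),v(s)\}\le K\psi'(s)+\bigl(v(s)-K\psi(s)\bigr)^+ .
\]
Gronwall's inequality gives $(v-K\psi)^+=0$, and then the same display gives $v'\le K\psi'$.
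\end{proof}

\section{Growth bounds within a semicycle}

The variation of $x$ over a semicycle is at least twice the height, while the variation of $\varpi$ over a period is exactly $2$. The next lemma compares the two.

\begin{lemma}\label{variation}
Let $(w,z)$ be a semicycle of height $m$, and let $K\ge N(w)$. Define $u(s):=|x(w+s)|$ on $[0,z-w]$ and $u(s):=0$ on $[z-w,\Lambda]$. Then $m\le K$,
\begin{equation}\label{budget}
|u'|\le K|\varpi'|\ \text{ a.e.},\qquad\int_0^\Lambda\bigl(K|\varpi'|-|u'|\bigr)\,ds\le2(K-m),
\end{equation}
and
\begin{equation}\label{shape}
0\le K\varpi-u\le2(K-m)\quad\text{on }[0,\Lambda].
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{ascent} gives $|u'|\le K|\varpi'|$ a.e.\ on $(0,a)$. Let $K':=\max\{K,m\}$, so that $K'\ge N(z)$. For almost every $s$ with $a<s<z-w$, inequality \eqref{ineq} and Lemma~\ref{descent} at $z$ give
\[
|u'(s)|\le K'D(z-w-s+\tau)\le K'D(\Lambda-s+\tau)=K'|\varpi'(s)| .
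\]
As $u'=0$ beyond $z-w$, we obtain
\[
2m\le\int_0^\Lambda|u'|\,ds\le K+K' .
\]
This excludes $m>K$. Hence $K'=K$, and \eqref{budget} follows.

By \eqref{budget}, the function $K\varpi-u$ is nondecreasing on $[0,a]$ and nonincreasing on $[a,\Lambda]$. It vanishes at $0$ and $\Lambda$, so it lies between $0$ and $K-u(a)$. Choose $s^*$ with $u(s^*)=m$. Integrating $|u'|\le K|\varpi'|$ between $s^*$ and $a$, we get
\[
m-u(a)\le K-K\varpi(s^*)\le K-m .
\]
Thus $K-u(a)\le2(K-m)$, which proves \eqref{shape}.
\end{proof}

\begin{corollary}\label{envelope}
For every zero $z$ we have $N(z)=\sup_{t\ge z-\varrho-\tau}|x(t)|$. Consequently $x$ is bounded, and $N(z)$ is nonincreasing in $z$ with limit $M=\limsup_{t\to\infty}|x(t)|$.
\end{corollary}

\begin{proof}
Suppose that $|x|$ takes a value $b>N(z)$ after $z$. The first time it does so lies in a semicycle with left endpoint $w\ge z$. This semicycle has height at least $b$, whereas $N(w)<b$, contrary to Lemma~\ref{variation}.
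\end{proof}

\section{Main results}

Put $\ell:=1+\tau/2\in(\tau,2)$. Call a semicycle \emph{short} if its length is at most $\ell$, and \emph{long} otherwise. This adapts Myshkis's distinction between small and large semicycles. Part (i) below is a form of the estimate behind the constant $2$ for rapidly oscillating solutions; see \cite{My,SB}. Set
\[
\theta:=\tfrac{\ell}{2}D(\tau)<D(\tau)\le1,\qquad q:=D(\varrho+\tau-\ell)<1 .
\]

\begin{lemma}\label{sort}
Let $(w,z)$ be a semicycle of height $m$.
\begin{enumerate}
\item[\textup{(i)}] If it is short, then $m\le\theta N(w)$.
\item[\textup{(ii)}] If it is long, then $N(z)\le\max\{m,qN(w)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{ineq} and Lemma~\ref{descent} at $w$,
\[
2m\le\int_w^z|x'|\,dt\le\ell\max\{D(\tau)N(w),m\}.
\]
Since $\ell<2$ and $m>0$, the maximum cannot equal $m$.

(ii) A point of $[z-\varrho-\tau,z]$ either lies in $[w,z]$ or precedes $w$ by at most $\varrho+\tau-\ell$. In the second case apply Lemma~\ref{descent} at $w$.
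\end{proof}

\begin{theorem}\label{thm}
Let $\tau\in(1/e,2)$, and let $x$ be a locally absolutely continuous, $\Lambda(\tau)$-oscillating function satisfying \eqref{ineq}. Then $M=\limsup_{t\to\infty}|x(t)|$ is finite, and there is $\eta\in[0,\Lambda)$ such that, for all large $t$,
\begin{equation}\label{rate}
\bigl|\,|x(t)|-M\varpi(t+\eta)\bigr|\le C\Bigl(\sup_{s\ge t-3\Lambda}|x(s)|-M\Bigr),
\end{equation}
where $C$ depends only on $\tau$. In particular, \eqref{main} holds.
\end{theorem}

\begin{proof}
By Corollary~\ref{envelope}, $M$ is finite. If $M=0$, then \eqref{rate} holds with any $C\ge1$, so assume $M>0$.

\smallskip
I) \emph{Heights.} There are infinitely many long semicycles, since otherwise Lemma~\ref{sort}(i) would give $M\le\theta M$. From some point on, $qN(w)<M\le N(z)$, so by Lemma~\ref{sort}(ii) the height of a long semicycle $(w,z)$ is at least $N(z)$. List the long semicycles beyond this point in increasing order as $(w_n,z_n)$, $n\ge0$, and denote their heights by $m_n$. By Lemma~\ref{variation} and Corollary~\ref{envelope},
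\[
M\le N(z_n)\le m_n\le N(w_n)\le N(z_{n-1})\le m_{n-1},\qquad n\ge1 .
\]
Hence $m_n\downarrow M$. Introduce the nonnegative numbers
\[
\delta_n:=m_{n-1}-m_n,\qquad d_n:=\Lambda-(z_n-w_n),\qquad g_n:=w_n-z_{n-1}.
\]
Below we apply Lemma~\ref{variation} to $(w_n,z_n)$ with $K:=m_{n-1}\ge M$.

\smallskip
II) \emph{Lengths.} We have $u'=0$ on an interval of length $d_n$. Therefore \eqref{slope} and \eqref{budget} give
\begin{equation}\label{length}
cMd_n\le2\delta_n .
\end{equation}

III) \emph{Gaps.} Let $s_0:=\max\{\tau-\varrho,0\}$, so that $D(\tau-s_0)=D(\tau)>\theta$. Also $D(\tau)>\psi(s_0)$, because either $s_0=0$, or $D(\tau)=1$ and $s_0<1\le a$. By continuity, there is $\varepsilon=\varepsilon(\tau)>0$ with
\begin{equation}\label{eps}
\max\{\theta,\psi(s_0+\varepsilon)\}\le D(\tau-s_0-2\varepsilon).
\end{equation}
This implies $s_0+\varepsilon\le a$ and $\tau-s_0-2\varepsilon>0$.

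Let $s\in[s_0,s_0+\varepsilon]$. For $t\in[w_n+s-\tau,\,w_n+s]$ we have
\[
|x(t)|\le\begin{cases}
KD(\tau-s-g_n)&\text{if }t\le z_{n-1},\text{ by Lemma~\ref{descent}},\\
K\theta&\text{if }z_{n-1}\le t\le w_n,\text{ by Lemma~\ref{sort}(i)},\\
K\psi(s)&\text{if }t\ge w_n,\text{ by Lemma~\ref{ascent}}.
\end{cases}
\]
The middle line holds because every semicycle in $[z_{n-1},w_n]$ is short, with $N\le K$ at its left endpoint. Put $\gamma:=\min\{g_n,\varepsilon\}$. By \eqref{eps}, all three bounds are at most $KD(\tau-s-\gamma)$. Since $0<\tau-s-\gamma\le\tau-s\le\varrho$ and $D'\ge c$ on $(0,\varrho)$, it follows from \eqref{ineq} and \eqref{psi} that
\[
|u'(s)|\le KD(\tau-s-\gamma)\le KD(\tau-s)-cK\gamma\le K\varpi'(s)-cM\gamma
\]
for almost all $s\in[s_0,s_0+\varepsilon]$. Now \eqref{budget} gives
\begin{equation}\label{gap}
c\varepsilon M\min\{g_n,\varepsilon\}\le2\delta_n .
\end{equation}

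IV) \emph{Phase.} Since $\delta_n\to0$, the minimum in \eqref{gap} equals $g_n$ for large $n$. Summing \eqref{length} and \eqref{gap}, we get for large $n$
\begin{equation}\label{tail}
R_n:=\sum_{k\ge n}(d_k+g_k)\le\frac{C_0}{M}\,(m_{n-1}-M),\qquad C_0:=\frac2c\Bigl(1+\frac1\varepsilon\Bigr).
\end{equation}
As $w_{n+1}-w_n=\Lambda-d_n+g_{n+1}$, the sequence $n\Lambda-w_n$ has a limit $\eta$, and $|n\Lambda-w_n-\eta|\le R_n$. The function $\varpi$ is $\Lambda$-periodic and $1$-Lipschitz, so
\[
|\varpi(t-w_n)-\varpi(t+\eta)|\le R_n\qquad\text{for all }t.
\]

On $[w_n,z_n]$, the functions $|x(t)|$ and $K\varpi(t-w_n)$ differ by at most $2\delta_n$, by \eqref{shape}. On $[z_{n-1},w_n]$ they differ by at most $Kg_n$. Indeed, both are nonnegative, vanish at $w_n$, and are $K$-Lipschitz there (for $x$, by \eqref{ineq} and Corollary~\ref{envelope}). For large $n$ we also have $K\le2M$, and then \eqref{tail} gives, for $t\in[z_{n-1},z_n]$,
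\[
\bigl|\,|x(t)|-M\varpi(t+\eta)\bigr|\le2\delta_n+Kg_n+(K-M)+MR_n\le3(1+C_0)(m_{n-1}-M).
\]
Finally, $t-w_{n-1}\le2\Lambda+g_n\le3\Lambda$ for large $n$, so $m_{n-1}\le\sup_{s\ge t-3\Lambda}|x(s)|$. Reducing $\eta$ modulo $\Lambda$, we obtain \eqref{rate}, whose right-hand side tends to zero by the definition of $M$.
\end{proof}

\section{Discussion}

The assumption $\tau<2$ was used to place $\ell$ between $\tau$ and $2$, and to get $s_0<1$ in Step~III. It cannot be dropped: for $\tau=2$, a gap of length $g$ may cost only an amount of order $g^2$ in amplitude, and the phase may diverge \cite[Example~2]{BS}.

Since only \eqref{ineq} was used, Theorem~\ref{thm} also applies to equations with several or distributed delays, and to nonlinear equations, provided the right-hand side is bounded in absolute value by $\max_{[t-\tau,t]}|x|$.

The argument does not settle the Buchanan--Lillo conjecture, which concerns $p\equiv1$ and the delay $11/4+\ln2$. The absolute value of the periodic solution in that conjecture is a translate of $\varpi_{9/8}$ \cite{SB}. However, the delay there exceeds $2$, and a proof would have to use the sign of the feedback, which \eqref{ineq} discards.

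\end{document}
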